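\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Torus}{\mathbb T}
\newcommand{\tbf}{\mathbf t}
\newcommand{\Tbf}{\mathbf T}
\newcommand{\Tst}{\mathfrak T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\Snake}{\mathcal S}
\newcommand{\ssubset}{\subset\subset}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\Range}{\mathrm{Range}}

\begin{document}
\title{Tree-indexed random walks in tori: a short proof of the convergence to branching interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the convergence to branching interlacements}
\institute{}
\maketitle

\begin{abstract}
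Consider a random walk in the discrete torus of side-length $N$ and dimension $d\geq5$, indexed by a critical Galton-Watson tree conditioned to have about $uN^d$ vertices. Zhu proved that its trace converges locally to the branching interlacement at level $u$. We give a short proof of this theorem. We fix the tree and derive a one-step recursion for the probability that its first $j$ vertices avoid a given set. The coefficients of the recursion are local functions of the offspring numbers, and Hoeffding's inequality determines their sum.

The proof requires only a finite variance for the offspring distribution, and neither symmetry nor moments for the jump distribution. It also shows that the convergence holds conditionally on the tree.
\end{abstract}

\section{Introduction}
This article gives a short and self-contained proof of the main theorem of Zhu \cite{Z18}, which identifies the local limit of a tree-indexed random walk in a large discrete torus.

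We begin with the classical counterpart. Sznitman's random interlacement at level $u$ \cite{S10} is a random subset of $\Z^d$, $d\geq3$, which misses a finite set $K$ with probability $\exp(-u\Capa(K))$. Windisch \cite{W08} showed that it is the local limit of the trace of a simple random walk run for $uN^d$ steps in $\Torus_N=(\Z/N\Z)^d$. For tree-indexed random walks and $d\geq5$, the role of the capacity is taken by the branching capacity $\BCap$ of \cite{Z16}, whose definition we recall in \eqref{def-BCap}. The branching interlacement at level $u$ is a random set $\cI^u\subseteq\Z^d$ whose law is determined by
\begin{equation}\label{BI}
P[\cI^u\cap K=\emptyset]=\exp(-u\BCap(K))\quad\text{for all finite }K\subseteq\Z^d.
\end{equation}
Zhu \cite{Z18} constructed this set and proved the corresponding limit theorem for general offspring distributions, extending earlier joint work with Angel and R\'ath on the geometric distribution. For further properties of $\cI^u$, see \cite{PZ19,S25,V26}.

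We now give the setting. Throughout, $d\geq5$, the offspring distribution $\mu$ is a probability measure on $\N=\{0,1,\dots\}$ with mean one and variance $\sigma^2\in(0,\infty)$, and the jump distribution $\theta$ is the step distribution of an irreducible aperiodic random walk on $\Z^d$. Let $\Tbf$ be a Galton-Watson tree (GW-tree) with offspring distribution $\mu$, and let $\Tbf^n$ be $\Tbf$ conditioned to have $n$ vertices. We only consider those $n$ for which this event has positive probability. In a random walk indexed by a tree, the displacements from parent to child along the edges are independent with law $\theta$, given the tree. Let $\varphi:\Z^d\to\Torus_N$ be reduction modulo $N$. We write $\Snake^{n,N}$ for the image under $\varphi$ of a random walk indexed by $\Tbf^n$ whose root is placed at an independent uniform point of $\{0,\dots,N-1\}^d$.

\begin{theorem}\label{thm-main}
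Let $K\subseteq\Z^d$ be finite, and let $n=n(N)$ satisfy $n/N^d\to u\in(0,\infty)$. Then, as $N\to\infty$,
\begin{equation}\label{quenched}
P[\Range(\Snake^{n,N})\cap\varphi(K)=\emptyset\mid\Tbf^n]\longrightarrow\exp(-u\BCap(K))
\end{equation}
in probability. In particular,
\begin{equation}\label{annealed}
\lim_{N\to\infty}P[\Range(\Snake^{n,N})\cap\varphi(K)=\emptyset]=\exp(-u\BCap(K)).
\end{equation}
\end{theorem}

The main theorem of \cite{Z18}, stated in Section~4 there, is \eqref{annealed} under the additional assumptions that $\mu$ has finite exponential moments and that $\theta$ is symmetric with finite range. Inclusion-exclusion turns \eqref{annealed} into the local convergence of the trace.

\begin{corollary}
In the setting of Theorem~\ref{thm-main}, for every $A\subseteq K$,
$$
\lim_{N\to\infty}P[\Range(\Snake^{n,N})\cap\varphi(K)=\varphi(A)]
=\sum_{B\subseteq A}(-1)^{|A\setminus B|}e^{-u\BCap(K\setminus B)}.
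$$
By \eqref{BI}, the right hand side equals $P[\cI^u\cap K=A]$.
\end{corollary}

The only earlier proof that we know for general offspring distributions is the one in \cite{Z18}. It cuts $\Tbf^n$ into small, well separated subtrees which are again conditioned GW-trees, and then finds the asymptotics of the probability that one such subtree visits $K$. These steps rest on a series of estimates for conditioned random walks, a local limit theorem around a prescribed vertex, and bounds on generation sizes and pairwise distances in $\Tbf^n$.

Our argument needs none of these. Fix the tree and list its vertices in depth-first order. Let $g_j$ be the probability that no vertex before $j$ is mapped into $\varphi(K)$. Take $R$ slightly larger than the mixing time of the torus, and let $q_j$ be the probability that $j$ is the first vertex mapped into $\varphi(K)$ \emph{within the subtree of its $R$-th ancestor}. The earlier part of the tree is linked to this subtree by a single ancestral line, along which the walk mixes. This gives
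$$
g_{j+1}\approx(1-q_j)g_j,\qquad\text{and hence}\qquad g_n\approx\exp\Big(-\sum_jq_j\Big).
$$
Next, for most $j$, the number $q_j$ can be read from a short stretch of offspring numbers preceding $j$. If these numbers are i.i.d., then $\sum_jq_j$ is close to its mean outside an event of stretched exponentially small probability. Conditioning them to code a tree of size $n$ costs only a factor of order $n^{3/2}$. It therefore remains to compute one expectation, with no conditioning, and this expectation is asymptotically $\BCap(K)/N^d$. Apart from the depth-first coding of trees, we quote only Hoeffding's inequality and the classical estimate \eqref{size} for $P[|\Tbf|=n]$.

Several of the ideas involved come from earlier work. Representing a cluster of rare events by one extreme member is a standard device \cite{A89}, and Proposition~\ref{prop-fixed} is an analogue for trees of O'Brien's formula for maxima of stationary sequences \cite{O87}. Mixing along a path of length slightly more than $N^2$ is also the source of independence in \cite{Z18}. The infinite tree that we use is due to Aldous \cite{A91}, and Stufler \cite{S19} showed that it describes $\Tbf^n$ up to $o(\sqrt n)$ generations above a uniform vertex. Its invariance under the depth-first shift, and the use of this invariance to count first visits, go back to Le Gall and Lin \cite{LL16}; two-sided versions are in \cite{Z18,BW22}. Subtrees are counted as words in the sequence of offspring numbers in, for example, \cite{J12,J16,CD17}. Removing a conditioning at a polynomial cost is also a familiar step, see \cite{MM03,Z18}. We do not reprove the other results of \cite{Z18}, such as the one on cover times.

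The rest of the article has two sections. Section~2 recalls the branching capacity and proves three short lemmas on random trees. In Section~3 we establish the recursion and deduce Theorem~\ref{thm-main}.

We close the introduction with our conventions. The letters $C,c$ stand for positive constants which depend only on $d,\mu,\theta$ and need not be the same at each occurrence. The notation $K\ssubset\Z^d$ means that $K$ is a finite subset of $\Z^d$, and $[[a,b]]$ is the set of integers in $[a,b]$. The number of vertices of a tree $\tbf$ is $|\tbf|$, and $\rho$ denotes the graph distance in a tree.

\section{Random trees and branching capacity}

\subsection{Finite and infinite trees}
Finite trees are rooted and ordered. We identify the vertices of a tree $\tbf$ of size $n$ with $0,1,\dots,n-1$, in depth-first order. Thus a vertex $i$ and its descendants form an interval with left endpoint $i$. The \emph{code} of $\tbf$ is the word $(x_0,\dots,x_{n-1})$, where $x_i$ is the number of children of $i$. We recall its elementary properties (see \cite[Section~1]{L05}). The code determines the tree, and $P[\Tbf=\tbf]=\prod_i\mu(x_i)$. The partial sums of the $x_i-1$ are nonnegative, except for the last one, which is $-1$. In particular, no code is a proper prefix of another. Finally, the parent of a vertex $j\geq1$ is
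\begin{equation}\label{parent}
p(j)=\max\Big\{i<j:\ \sum_{l=i}^{j-1}(x_l-1)\geq0\Big\}.
\end{equation}
We write $p^k(j)$ for the $k$-th ancestor of $j$, when it exists.

We use the following classical consequence of the Otter-Dwass formula and the local central limit theorem (see \cite{K86,J12}):
\begin{equation}\label{size}
cn^{-3/2}\leq P[|\Tbf|=n]\leq Cn^{-3/2}\quad\text{whenever }P[|\Tbf|=n]>0.
\end{equation}

To define the branching capacity, let $\zeta$ be a random variable with
$$
P[\zeta=l]=\sum_{m>l}\mu(m),\quad l\in\N,\qquad\text{so that}\qquad E[\zeta]=\sigma^2/2.
$$
Take an infinite line of vertices $v_0,v_1,\dots$, in which $v_{k+1}$ is the parent of $v_k$. Independently for each $k\geq1$, give $v_k$ a number of additional children distributed as $\zeta$, and let each of them be the root of an independent copy of $\Tbf$. Call the resulting tree $\Tbf^-$, and let $Z$ be the random walk indexed by $\Tbf^-$ with $Z_{v_0}=0$. For $K\ssubset\Z^d$, set
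\begin{equation}\label{def-BCap}
\Es_K(x)=P[x+Z_v\notin K\text{ for all }v\neq v_0],\qquad\BCap(K)=\sum_{x\in K}\Es_K(x).
\end{equation}
This is the definition in \cite[Section~3]{Z16}, and it makes sense for every $\theta$. In the language of \cite[Section~2]{Z18}, $\Tbf^-$ consists of the root of the invariant tree $\Tbf^{\mathrm v}$ and the vertices which precede it in the depth-first search order from infinity.

\subsection{A stationary tree on the integers}
Let $(\xi_i)_{i\in\Z}$ be i.i.d.\ with law $\mu$. For every $j\in\Z$, define $p(j)$ by \eqref{parent} with $\xi_l$ in place of $x_l$. Let $\Tst$ be the graph on $\Z$ in which each $j$ is joined to its parent $p(j)$.

\begin{lemma}\label{lem-past}
Almost surely, $p(j)$ is well defined for every $j\in\Z$, and all vertices in $[[p(j)+1,j]]$ are descendants of $p(j)$. The restriction of $\Tst$ to $\{i\leq0\}$ is distributed as $\Tbf^-$, with $p^k(0)$ in the role of $v_k$.
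\end{lemma}
\begin{proof}
Take integers $0\leq l<m$ and finite trees $\tbf_1,\dots,\tbf_l$. Let $w$ be the word consisting of the letter $m$ followed by the codes of $\tbf_1,\dots,\tbf_l$, and let $s$ be its length. Then
\begin{equation}\label{block}
P[(\xi_{-s},\dots,\xi_{-1})=w]=\mu(m)\prod_{i=1}^lP[\Tbf=\tbf_i].
\end{equation}
The word $w$ is the beginning of the code of a tree whose root has $m$ children, the first $l$ of which carry $\tbf_1,\dots,\tbf_l$. The next vertex of that tree is the $(l+1)$-th child of the root. So by \eqref{parent}, on the event in \eqref{block} we have $p(0)=-s$, and the vertices strictly between $-s$ and $0$ form copies of $\tbf_1,\dots,\tbf_l$ whose roots are children of $-s$.

In particular, these events are disjoint for different $(m,l,\tbf_1,\dots,\tbf_l)$. Their probabilities add up to $\sum_mm\mu(m)=1$, so one of them occurs almost surely. Summing \eqref{block} over $m>l$, we see that the number of trees is distributed as $\zeta$ and that, given this number, they are independent copies of $\Tbf$. The event in \eqref{block} does not involve the letters to the left of $-s$. Hence $(\xi_{p(0)-i})_{i\geq1}$ is again i.i.d.\ with law $\mu$, independently of what has been revealed. We may therefore repeat the argument at $p(0),p^2(0),\dots$, which produces $\Tbf^-$. The assertions about a general $j$ follow by stationarity.\qed
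\end{proof}

We need two first moment bounds. Both are known (see \cite{Z18} and \cite{Z16}, respectively, for versions of them), and we include the proofs.

\begin{lemma}\label{lem-moments}
We have
\begin{equation}\label{window}
P[p^k(0)<-m]\leq Ck/\sqrt m\quad\text{for all }k,m\geq1,
\end{equation}
and
\begin{equation}\label{transient}
\sum_{i<0}E\big[\rho(i,0)^{-d/2}\big]<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Write $-p^k(0)=Y_1+\dots+Y_k$, where $Y_i=p^{i-1}(0)-p^i(0)$. By the previous proof, $Y_i-1$ is distributed as the total size of $\zeta$ independent GW-trees. Hence, by \eqref{size},
$$
E[\min(Y_i,m)]\leq1+E[\zeta]\,E[\min(|\Tbf|,m)]\leq C\sqrt m.
$$
Markov's inequality for $\sum_{i\leq k}\min(Y_i,m)$ gives \eqref{window}.

Every generation of $\Tbf$ has mean size one. So the expected number of vertices of $\Tbf^-$ at distance $k\geq1$ from $v_0$ is $1+(k-1)\sigma^2/2$. The sum in \eqref{transient} is thus at most $C\sum_kk^{1-d/2}$, which is finite since $d\geq5$.\qed
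\end{proof}

\subsection{Averages over large Galton-Watson trees}
Let $\cE_n$ be the event that $(\xi_0,\dots,\xi_{n-1})$ is the code of a tree. Then $P[\cE_n]=P[|\Tbf|=n]$, and conditionally on $\cE_n$ the coded tree is distributed as $\Tbf^n$.

\begin{lemma}\label{lem-average}
Let $m\in[[1,n]]$, $f:\N^m\to[0,1]$ and $F_j=f(\xi_{j-m},\dots,\xi_{j-1})$. For every $\epsilon>0$,
$$
P\bigg[\Big|\frac1n\sum_{j=0}^{n-1}F_j-E[F_0]\Big|>\epsilon\ \bigg|\ \cE_n\bigg]\leq Cn^{5/2}\exp\big(-2\epsilon^2\lfloor n/m\rfloor\big).
$$
\end{lemma}
\begin{proof}
Hoeffding's inequality \cite{H63} states that the average of $k$ i.i.d.\ variables in $[0,1]$ differs from its mean by more than $\epsilon$ with probability at most $2e^{-2\epsilon^2k}$. Split $[[0,n-1]]$ into its $m$ residue classes modulo $m$. Each class has at least $\lfloor n/m\rfloor$ elements and, without the conditioning, the $F_j$ in one class are i.i.d. If the full average deviates by more than $\epsilon$, so does the average over some class. The unconditioned probability is therefore at most $2m\exp(-2\epsilon^2\lfloor n/m\rfloor)$. Now divide by $P[\cE_n]\geq cn^{-3/2}$.\qed
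\end{proof}

\section{The local limit in tori}
In this section we prove Theorem~\ref{thm-main}. Fix $K\ssubset\Z^d$, which we may assume to be nonempty, and put
$$
K'=\varphi(K),\qquad\kappa=|K|N^{-d},\qquad R=\lceil N^{2.1}\rceil,\qquad M=\lceil N^{4.5}\rceil.
$$
All that matters about the exponents is that each of $N^2,R$ and each of $R^2,M,N^d$ exceeds the preceding term of its list by a power of $N$. We always take $N$ so large that $\varphi$ is injective on $K$ and \eqref{mixing} below holds.

\subsection{An estimate on random walks}
In a random walk indexed by a given tree, the displacement between two vertices at distance $k$ is a sum of $k$ independent variables, each with law $\theta$ or $\theta(-\,\cdot\,)$. We use the following standard bound.

\begin{lemma}\label{lem-rw}
If $X$ is such a sum, with $k\geq1$, then for every $y\in\Torus_N$,
$$
\big|P[\varphi(X)=y]-N^{-d}\big|\leq Ck^{-d/2}\exp(-ck/N^2).
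$$
In particular, when $N$ is large,
\begin{equation}\label{mixing}
\big|P[\varphi(X)=y]-N^{-d}\big|\leq N^{-2d}\quad\text{for all }k\geq R.
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat\theta$ be the characteristic function of $\theta$. By irreducibility and aperiodicity, some convolution power $\theta^{*l}$ charges the origin and all $d$ coordinate vectors. Hence, for $t\in[-\pi,\pi]^d$,
$$
1-|\hat\theta(t)|^{2l}=\sum_{x,x'}\theta^{*l}(x)\theta^{*l}(x')\big(1-\cos(t\cdot(x-x'))\big)\geq c\sum_{i=1}^d(1-\cos t_i),
$$
and so $|\hat\theta(t)|\leq e^{-c|t|^2}$. By Fourier inversion on $\Torus_N$, with $s=ck/N^2$,
$$
\big|P[\varphi(X)=y]-N^{-d}\big|\leq N^{-d}\sum_{z}\big|\hat\theta(2\pi z/N)\big|^k
\leq N^{-d}e^{-s}\sum_{z}e^{-s|z|^2},
$$
where $z$ runs over the nonzero integer points of $(-N/2,N/2]^d$. The last sum is at most $Cs^{-d/2}$, by comparison with a Gaussian integral.\qed
\end{proof}

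\subsection{The probability of avoiding a set, for a fixed tree}
Let $\tbf$ be any tree with $n$ vertices. Under $P_\tbf$, let $(Z_j)$ be the random walk in $\Z^d$ indexed by $\tbf$ with $Z_0=0$, and let $S_j=S_0+\varphi(Z_j)$, where $S_0$ is uniform in $\Torus_N$ and independent of $Z$. For each $j$, the position $S_j$ is then uniform and independent of $Z$.

Call a vertex $j$ \emph{good} if $p^{2R}(j)$ exists and $p^{2R}(j)\geq j-M$, and \emph{bad} otherwise. For a good vertex $j$, define
$$
A_j=\big\{S_j\in K';\ S_i\notin K'\text{ for all }i\in[[p^R(j),j-1]]\big\},\qquad q_j=P_\tbf[A_j].
$$
For a bad vertex, put $q_j=0$. In both cases $0\leq q_j\leq\kappa$.

\begin{proposition}\label{prop-fixed}
For every tree $\tbf$ with $n$ vertices, of which $\beta(\tbf)$ are bad,
$$
\bigg|P_\tbf[S_0,\dots,S_{n-1}\notin K']-\exp\Big(-\sum_{j=0}^{n-1}q_j\Big)\bigg|\leq5nM\kappa^2+\kappa\beta(\tbf).
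$$
\end{proposition}
\begin{proof}
Let $\tau$ be the first $j$ with $S_j\in K'$, or $\tau=n$ if there is none, and let $g_j=P_\tbf[\tau\geq j]$. Thus $g_0=1$, and we want to estimate $g_n$. Fix a good vertex $j$ and write
$$
a=p^{2R}(j),\qquad b=p^R(j),\qquad\text{so that}\qquad j-M\leq a<b<j.
$$
We pass from $P_\tbf[\tau=j]$ to $g_jq_j$ in three steps.

First, the event $\{\tau=j\}$ is contained in $\{\tau\geq a\}\cap A_j$, and on the difference of these events there is some $i\in[[a,b-1]]$ with $S_i,S_j\in K'$. Such an $i$ is not a descendant of $b$. The path from $i$ to $j$ therefore passes through $b$, and $\rho(i,j)>R$. By \eqref{mixing}, $P_\tbf[S_i,S_j\in K']\leq2\kappa^2$. Hence
\begin{equation}\label{step1}
\big|P_\tbf[\tau=j]-P_\tbf[\tau\geq a,\,A_j]\big|\leq2M\kappa^2.
\end{equation}

Second, all vertices in $[[b+1,j]]$ are descendants of $b$. So $A_j$ is determined by $S_b$ and the increments $Z_i-Z_{p(i)}$ with $i>b$, and these increments are independent of $S_0,\dots,S_b$. Putting $h(y)=P_\tbf[A_j\mid S_b=y]$, we get
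$$
P_\tbf[A_j\mid S_0,\dots,S_a]=\sum_{y\in\Torus_N}P_\tbf[S_b=y\mid S_0,\dots,S_a]\,h(y).
$$
The displacement $S_b-S_a$ comes from $R$ steps which are independent of $S_0,\dots,S_a$. By \eqref{mixing}, the right hand side differs from $N^{-d}\sum_yh(y)=q_j$ by at most $N^{-d}q_j\leq\kappa^2$. Integrating over $\{\tau\geq a\}$ gives
\begin{equation}\label{step2}
\big|P_\tbf[\tau\geq a,\,A_j]-g_aq_j\big|\leq\kappa^2.
\end{equation}

Third, $g_a-g_j=P_\tbf[a\leq\tau<j]\leq M\kappa$, so that
\begin{equation}\label{step3}
|g_aq_j-g_jq_j|\leq M\kappa^2.
\end{equation}

Since $g_{j+1}=g_j-P_\tbf[\tau=j]$ and $|1-q_j-e^{-q_j}|\leq\kappa^2$, the bounds \eqref{step1}--\eqref{step3} yield
$$
|g_{j+1}-e^{-q_j}g_j|\leq5M\kappa^2\quad\text{for every good }j.
$$
For a bad $j$, the left hand side equals $P_\tbf[\tau=j]\leq\kappa$. As $e^{-q_j}\leq1$, induction shows that $|g_n-\exp(-\sum_jq_j)|$ is at most the sum of these $n$ errors.\qed
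\end{proof}

\subsection{The appearance of the branching capacity}
Conditioning on $S_j$, we can write, for a good vertex $j$,
\begin{equation}\label{q-local}
N^dq_j=\sum_{x\in K}P_\tbf\big[x+Z_i-Z_j\notin K+N\Z^d\text{ for all }i\in[[p^R(j),j-1]]\,\big].
\end{equation}
The definition of a good vertex and the right hand side of \eqref{q-local} also make sense for the stationary tree $\Tst$. We use them to define random variables $q_j(\Tst)$, $j\in\Z$, again with $q_j(\Tst)=0$ when $j$ is bad. By \eqref{window},
\begin{equation}\label{bad}
P[0\text{ is bad in }\Tst]\leq CR/\sqrt M\longrightarrow0\quad\text{as }N\to\infty.
\end{equation}

\begin{lemma}\label{lem-mean}
We have $\lim_{N\to\infty}N^dE[q_0(\Tst)]=\BCap(K)$.
\end{lemma}
\begin{proof}
Let $(Z_i)_{i\leq0}$ be the random walk indexed by the restriction of $\Tst$ to $\{i\leq0\}$, with $Z_0=0$. Fix $x\in K$, and let $B_i=\{x+Z_i\in K+N\Z^d\}$. Let $G$ be the event that $0$ is good and that no $B_i$ with $p^R(0)\leq i<0$ occurs. By \eqref{q-local} and \eqref{def-BCap}, it is enough to show that $P[G]\to\Es_K(x)$.

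Fix $r\geq1$, and let $G_r$ be the event that no $B_i$ with $-r\leq i<0$ occurs. For large $N$ we have $p^R(0)\leq-R\leq-r$, and so $G\subseteq G_r$. On $G_r\setminus G$, either $0$ is bad or some $B_i$ with $-M\leq i<-r$ occurs. Applying Lemma~\ref{lem-rw} conditionally on $\Tst$, we obtain
$$
0\leq P[G_r]-P[G]\leq P[0\text{ is bad in }\Tst]+M\kappa+C|K|\sum_{i<-r}E\big[\rho(i,0)^{-d/2}\big].
$$
The first two terms on the right tend to $0$ as $N\to\infty$. The third does not depend on $N$, and tends to $0$ as $r\to\infty$ by \eqref{transient}.

A given point outside $K$ lies outside $K+N\Z^d$ for all large $N$. So, by dominated convergence,
$$
\lim_{N\to\infty}P[G_r]=P\big[x+Z_i\notin K\text{ for all }i\in[[-r,-1]]\,\big].
$$
By Lemma~\ref{lem-past}, the right hand side decreases to $\Es_K(x)$ as $r\to\infty$. Letting first $N$ and then $r$ tend to infinity proves the lemma.\qed
\end{proof}

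\subsection{Proof of Theorem~\ref{thm-main}}
By \eqref{parent}, the offspring numbers of the vertices $j-M,\dots,j-1$ determine whether $j$ is good. If it is, they also determine the tree on $[[p^R(j),j]]$, and hence $q_j$. Thus there are functions $f_1,f_2:\N^M\to[0,1]$, depending on $N$ but not on $j$, such that
$$
1_{\{j\text{ is bad in }\Tst\}}=f_1(\xi_{j-M},\dots,\xi_{j-1}),\qquad q_j(\Tst)/\kappa=f_2(\xi_{j-M},\dots,\xi_{j-1}).
$$
For a vertex $j\geq M$ of a finite tree, the corresponding quantities are given by the same functions of its code.

Realize $\Tbf^n$ as the tree coded by $(\xi_0,\dots,\xi_{n-1})$ under $P[\,\cdot\mid\cE_n]$, and apply Lemma~\ref{lem-average} to $f_1$ and $f_2$ with $m=M$. Since $n/M\sim uN^{d-4.5}$ and $d\geq5$, the bound in that lemma tends to $0$ for every $\epsilon>0$. The vertices $j<M$ change each average by at most $M/n$, which tends to $0$. The limits of the two means are given by \eqref{bad} and Lemma~\ref{lem-mean}. We conclude that, in probability,
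$$
\frac{\beta(\Tbf^n)}{n}\longrightarrow0\qquad\text{and}\qquad\frac{N^d}{n}\sum_{j=0}^{n-1}q_j(\Tbf^n)\longrightarrow\BCap(K).
$$

Now apply Proposition~\ref{prop-fixed} with $\tbf=\Tbf^n$. Since $n\kappa\to u|K|$ and $M\kappa\to0$, its error term tends to $0$ in probability, while $\sum_jq_j(\Tbf^n)\to u\BCap(K)$ in probability. This proves \eqref{quenched}, and \eqref{annealed} follows by bounded convergence.\qed

\end{document}
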